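\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\it Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ve}{\mathcal{V}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\II}{I\!I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Riemannian Foliations on Real Hyperbolic Spaces]
{Riemannian Foliations with Basic Mean Curvature\\ on Real Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian foliation has basic mean curvature if the mean curvature vectors of its leaves project to a vector field on each local leaf space. Every homogeneous foliation has this property. We prove the converse on the real hyperbolic space $\R H^n$, for leaves of any dimension and with no polarity assumption, and we classify these foliations.

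They form two families. In the first, the leaves are the orbits of a group of screw motions preserving a family of horospheres. In the second, they are the orbits of the solvable Iwasawa group of a totally geodesic subspace, twisted by a one-parameter group of rotations. It follows that an arbitrary Riemannian foliation on $\R H^n$ is homogeneous as soon as it is nondegenerate at a single normal vector. We also show that basic mean curvature does not imply homogeneity on any symmetric space of noncompact type and rank at least three.
\end{abstract}

\maketitle

\section{Introduction}

A foliation $\F$ on a complete Riemannian manifold $M$ is called Riemannian, or metric, if its leaves are locally the fibers of Riemannian submersions. It is called homogeneous if its leaves are the orbits of a connected Lie group of isometries. A homogeneous foliation is Riemannian and has \emph{basic mean curvature}: the mean curvature vectors of the leaves project to a vector field on the base of each local submersion. On a space form, Riemannian foliations with this property are also called isoparametric \cite{GG88,GW09}.

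On symmetric spaces of noncompact type, the classification theory has concentrated on foliations which are homogeneous and polar, that is, which admit orthogonal sections. Berndt and Tamaru \cite{BT03} treated codimension one, and Berndt, D\'iaz-Ramos and Tamaru \cite{BDT10} classified the hyperpolar homogeneous foliations. D\'iaz-Ramos and Lorenzo-Naveiro classified the polar homogeneous foliations of codimension two on irreducible spaces \cite{DL23} and all of them on spaces of rank one \cite{DL26}. It is natural to ask what happens if both hypotheses are dropped. Which Riemannian foliations are homogeneous?

On spheres and Euclidean spaces the answer is known. By work of Gromoll and Grove \cite{GG88}, Wilking \cite{Wi01}, and Lytchak and Wilking \cite{LW16}, the only inhomogeneous Riemannian foliation on a round sphere is the Hopf fibration of $S^{15}$. By work of Gromoll and Walschap \cite{GW97,GW01}, completed in \cite{FGLT15,SW20}, every Riemannian foliation on a Euclidean space is homogeneous.

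The real hyperbolic space behaves differently. It carries infinite-dimensional families of inhomogeneous Riemannian foliations (Example \ref{exFlexible}), so some hypothesis is needed. Basic mean curvature was known to suffice in codimension one, by Cartan \cite{Ca38}, and in the polar case, by Wu \cite{Wu92}. For nonpolar foliations, the results that we know of are those of Gromoll and Grove \cite{GG85,GG88} on leaves of dimension at most three. In this paper we settle the general case.

We first describe the examples. We use the upper half-space model $\R H^n=\R^{n-1}\times\R^+$ and fix an integer $k$ with $0<k<n$. Let $\varphi:\R^k\to SO_{n-1-k}$ be a homomorphism and write $\R^{n-1}=\R^k\times\R^{n-1-k}$. We denote by $\F_\varphi$ the orbit foliation of the action
\[
a\cdot(v,w,h)=(v+a,\varphi(a)w,h),\qquad a\in\R^k.
\]
Next, let $X\in\g{so}_{n-k}$ and write $\R^{n-1}=\R^{k-1}\times\R^{n-k}$. We denote by $\F_X$ the orbit foliation of the action
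\[
(s,a)\cdot(v,w,h)=(e^sv+a,\,e^se^{sX}w,\,e^sh),\qquad (s,a)\in\R\ltimes\R^{k-1}.
\]
The leaves of $\F_\varphi$ lie in horospheres, and $\F_X$ has the totally geodesic leaf $\{w=0\}$. For $k=n-1$ these are the two hyperpolar foliations on $\R H^n$ in \cite{BDT10}.

\begin{maintheorem}
Let $0<k<n$.
\begin{itemize}
\item[(i)] The foliations $\F_\varphi$ and $\F_X$ are homogeneous foliations on $\R H^n$, and have basic mean curvature.
\item[(ii)] Every Riemannian foliation on $\R H^n$ with $k$-dimensional leaves and basic mean curvature is isometrically congruent to some $\F_\varphi$ or some $\F_X$.
\end{itemize}
In particular, a Riemannian foliation on $\R H^n$ is homogeneous if and only if its mean curvature is basic.
\end{maintheorem}

The leaves are not assumed to be closed. If $\F$ is already known to be homogeneous, the list can essentially be read off from the work of Di Scala and Olmos \cite{DO01}. The new point is that a group exists at all.

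The theorem completes the classification of Riemannian foliations with basic mean curvature on simply connected space forms: the Hopf fibration of $S^{15}$ is the only inhomogeneous one. It also has a consequence for foliations on which no curvature condition is imposed. Let $A$ be the O'Neill tensor of a Riemannian foliation on $\R H^n$. If for one normal vector $\xi$ the shape operator $S_\xi$ has no eigenvector orthogonal to the image of $A_\xi$, then the foliation is homogeneous (Theorem \ref{thNondegenerate}).

The Main Theorem does not carry over to general symmetric spaces of noncompact type. In Proposition \ref{thOther} we construct inhomogeneous Riemannian foliations with basic mean curvature on all such spaces of rank at least three, and on $\mathbb{C}H^n$ and $\mathbb{H}H^n$ for $n\geq3$. We do not obtain a classification on those spaces.

As in the Euclidean case \cite{GW97}, the main step is to find a totally geodesic leaf. There it comes from the soul construction, which is not available in negative curvature. Instead we continue the leaves beyond infinity, to the light cone and to de Sitter space, and prove that the continued leaves still behave like leaves of a Riemannian foliation. This shows that, unless the leaves lie in horospheres, the convex hull of their limit set is a union of leaves. An analysis of its faces then shows that it is a single leaf.

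The paper is organized as follows. Section \ref{secHadamard} collects general facts on Riemannian foliations. In Section \ref{secHyperbolic} we study the continued leaves. Section \ref{secExamples} contains the examples and the proof of part (i). Part (ii) is proved in Section \ref{secClassification}. In Section \ref{secGeometry} we derive the criterion for homogeneity in terms of the geometry of the leaves.

\section{Riemannian foliations on Hadamard manifolds}\label{secHadamard}

Let $\F$ be a Riemannian foliation on an $n$-dimensional Hadamard manifold $M$. Its leaves have dimension $k$ and codimension $q$, both positive. We write $L_x$ for the leaf through $x$. The tangent and normal spaces of $L_x$ at $x$ are the vertical space $\Ve_x$ and the horizontal space $\Ho_x$. A set is \emph{saturated} if it is a union of leaves, and a function is \emph{basic} if it is locally constant along the leaves. We denote by $\gamma_\xi$ the geodesic with initial velocity $\xi$.

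A horizontal field along a curve in a leaf is \emph{Bott-parallel} if the local submersions map it to a constant vector. This defines a flat metric connection on the normal bundle of each leaf. For $u\in\Ve_x$ and a Bott-parallel field $\xi$ we write
\[
\nabla_u\xi=-S_\xi u+B_\xi u,\qquad S_\xi u\in\Ve_x,\quad B_\xi u\in\Ho_x.
\]
Then $S_\xi$ is the shape operator, and $\la B_\xi u,\eta\ra=-\la u,A_\xi\eta\ra$ is skew-symmetric in $\xi,\eta\in\Ho_x$. The mean curvature form is $\kappa(\xi)=\tr S_\xi$. The mean curvature is basic if and only if $\kappa(\xi)$ is constant for Bott-parallel $\xi$.

We use the following standard facts (see \cite{GW09,Mo88}).
\begin{itemize}
\item[(F1)] A geodesic which is horizontal at one point is horizontal everywhere. If $\xi(s)$ is Bott-parallel, then for each $r$ the curve $s\mapsto\gamma_{\xi(s)}(r)$ lies in a leaf and $\gamma_{\xi(s)}'(r)$ is Bott-parallel along it. The resulting holonomy maps between leaves are local diffeomorphisms.
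\item[(F2)] The leaves are complete, the closure of a saturated set is saturated, and the distance from a saturated set is a basic function.
\end{itemize}
By (F2), any two leaves are at finite Hausdorff distance, and $y\in\overline{L_x}$ if and only if $x\in\overline{L_y}$. Moreover, for any point $p$ and any leaf $L$, the closure $\overline L$ contains $\gamma_\xi(d(p,L))$ for some unit vector $\xi\in\Ho_p$.

A subset of $M$ is \emph{transversally bounded} if it lies within bounded distance from a leaf. There is then a compact set which meets the leaves of all its points. All leaves have the same set $\Lambda$ of accumulation points in the ideal boundary of $M$, which we call the \emph{limit set} of $\F$. The ideal accumulation points of a transversally bounded set lie in $\Lambda$.

\begin{lemma}\label{thAnalytic}
The mean curvature of $\F$ is basic if and only if the Laplacian of every local basic function is basic. If this holds and $M$ is real analytic, then the distribution $\Ve$ is real analytic. In that case a connected complete totally geodesic submanifold $M'$ is saturated as soon as $\Ve_x\subset T_xM'$ on a nonempty open subset of $M'$.
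\end{lemma}

\begin{proof}
For a local submersion $\pi$ we have $\Delta(f\circ\pi)=(\Delta f)\circ\pi-\kappa(\nabla(f\circ\pi))$, which gives the first assertion. Suppose $\kappa=\pi^*\bar\kappa$. As in the construction of harmonic coordinates, the elliptic equation $\Delta f=\bar\kappa(\nabla f)$ has local solutions with any prescribed differential at a given point. Their lifts are harmonic, hence analytic, and $q$ of them define $\F$ locally. The last assertion follows by analytic continuation along $M'$.
\end{proof}

\section{Real hyperbolic spaces}\label{secHyperbolic}

Let $V=\R^{n,1}$ be Minkowski space, and let $M=\R H^n$ be the future sheet of the hyperboloid $\la x,x\ra=-1$. Ideal points are represented by future null vectors. Let $\F$ be a Riemannian foliation on $M$. We put
\[
E_x=\R x\oplus\Ho_x=\Ve_x^\perp\subset V,\qquad E=\{(x,z):x\in M,\ z\in E_x\}.
\]
We write $z\in E_x$ as $z=tx+\xi$ with $\xi\in\Ho_x$, and put $\|z\|^2=t^2+|\xi|^2$.

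A curve $(x(s),tx(s)+\xi(s))$ in $E$ is a \emph{Bott curve} if $x(s)$ lies in a leaf, $t$ is constant and $\xi(s)$ is Bott-parallel. Bott curves sweep out a foliation of $E$ by \emph{Bott leaves}, each of which covers a leaf of $\F$. A function on $E$ is \emph{basic} if it is constant on Bott leaves. For example, $\la x,z\ra$, $\la z,z\ra$ and $\|z\|$ are basic.

Near $(x,z)$ the Bott leaf is the graph of a map $\phi_z$ from a neighborhood of $x$ in $L_x$ to $V$. Its differential at $x$ is
\[
D_z=T_z+B_\xi:\Ve_x\to T_xM,\qquad\text{where } T_z=t-S_\xi.
\]
We omit the base point from $D_z$ and $T_z$ when it is clear. We define
\begin{align*}
K(x,z)&=\ker D_z, & N(x,z)&=(D_z\Ve_x)^\perp\subset V,\\
P(x,z)&=\det(D_z^*D_z), & Q(x,z)&=\det T_z.
\end{align*}
The space $N(x,z)$ contains $x$, $z$ and $K(x,z)$. The functions $P$ and $Q$ are homogeneous polynomials in $z$. If $z\in M$, then $\phi_z$ is a holonomy map, and so $D_z\Ve_x=\Ve_z$ and $N(x,z)=E_z$ by (F1).

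Every curve $(x(s),z(s))$ in $E$ satisfies
\begin{equation}\label{eqTangent}
\la z',u\ra=\la x',D_zu\ra\qquad\text{for all }u\in\Ve_x.
\end{equation}
Indeed, extend $u$ to a vertical field $U$. Differentiating $\la z,U\ra=0$ gives $\la z',u\ra=t\la x',u\ra-\la\xi,\nabla_{x'}U\ra$. The term $\la\xi,\nabla_{x'}U\ra$ equals $\la S_\xi u,x'\ra$ if $x'$ is vertical, and $\la\xi,B_{x'}u\ra=-\la B_\xi u,x'\ra$ if $x'$ is horizontal.

The next lemma is essentially known (compare \cite{GG88,GW09,AR15}).

\begin{lemma}\label{thBasic}
For any Riemannian foliation on $M$, the rational function $Q^2/P$ is basic, and $|B_\xi^*\eta|$ is constant for Bott-parallel $\xi,\eta$. If the mean curvature is basic, then $P$ and $Q$ are basic.
\end{lemma}

\begin{proof}
For orthonormal $\xi,\eta$ the sectional curvature of the local leaf space is $-1+3|B_\xi^*\eta|^2$ by O'Neill's formula. This proves the claim about $B$.

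Let $z=\gamma_\xi(r)=(\cosh r)x+(\sinh r)\xi$ with $|\xi|=1$ and $r$ small. The Jacobian of the normal exponential map of $L_x$ at $r\xi$ is $Q(x,z)(\sinh r/r)^{q-1}$. In a trivialization of the normal bundle by Bott-parallel fields, the differential of this map is block triangular. One block is the differential of the holonomy map, with Jacobian $\sqrt{P(x,z)}$. The other is the differential of the exponential map of the local leaf space. Hence $Q^2/P$ is basic for $z$ near $x$, and then for all $z$ because it is rational.

Finally, $\frac{d}{dr}\log\sqrt{P(x,\gamma_\xi(r))}=-\kappa(\gamma_\xi'(r))$. If $\kappa$ is basic, it follows from (F1) that $P$ is basic. Then so is $Q$, as $Q(x,x)=1$.
\end{proof}

For the rest of this section we assume that the mean curvature is basic. Both $T_z$ and $D_z^*D_z$ vanish on $K=K(x,z)$ and preserve $K^\perp=\Ve_x\ominus K$. Therefore
\[
P(x,z+sx)=s^{2\dim K}\det\bigl((D_z^*D_z+2sT_z+s^2)|_{K^\perp}\bigr).
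\]
It follows that the rank of $D_z$ is basic, and so are the functions
\[
\Pi(x,z)=\det\bigl(D_z^*D_z|_{K^\perp}\bigr),\qquad
\chi(x,z)=-\tr\bigl((D_z^*D_z|_{K^\perp})^{-1}T_z|_{K^\perp}\bigr).
\]
The spectrum of $T_z$ is basic as well, since $Q$ is.

\begin{lemma}\label{thUniform}
Let $\mathcal S\subset E$ be either a single Bott leaf, or a closed union of Bott leaves over a transversally bounded set on which $\|z\|$ is bounded and the rank of $D_z$ is constant. Then on $\mathcal S$ the function $\chi$ is bounded, and the nonzero singular values of $D_z$ are bounded above and bounded away from zero.
\end{lemma}

\begin{proof}
The norms of $T_z$ and $B_\xi$ and the functions $\Pi>0$ and $\chi$ are basic, and they are continuous where the rank is constant. In both cases some compact subset of $\mathcal S$ meets all Bott leaves in $\mathcal S$. So $D_z$ and $\chi$ are bounded and $\Pi$ is bounded away from zero.
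\end{proof}

Since $\phi_z$ has constant rank, the image of a small neighborhood of $x$ is a spacelike submanifold $Z$ of $V$ with normal space $N(x,z)$ at $z$. We call $Z$ the \emph{plaque} of $(x,z)$. We write $\II$ for its second fundamental form in $V$ and put $H_Z=\tr\II$. If $z\in M$, then $Z$ is a piece of a leaf. The following result says that plaques behave like leaves also when $z$ is null or spacelike.

\begin{proposition}\label{thDuality}
Let $(x,z)\in E$ have plaque $Z$, and let $y\in M\cap N(x,z)$.
\begin{itemize}
\item[(a)] We have $z\in E_y$ and $N(y,z)=N(x,z)$.
\item[(b)] Near $(y,z)$, the Bott leaf of $(y,z)$ consists of pairs $(\tilde y,\tilde z)$ with $\tilde z\in Z$ and $\tilde y\perp T_{\tilde z}Z$, and it projects submersively to $Z$.
\item[(c)] For every Bott curve $(x(s),z(s))$, $0\leq s\leq1$, starting at $(x,z)$ there is a Bott curve $(y(s),z(s))$ starting at $(y,z)$.
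\item[(d)] At $(y,z)$ we have $\la\II(D_zu,D_zu'),y\ra=-\la T_zu,u'\ra$ for all $u,u'\in\Ve_y$. In particular, $\la H_Z(z),y\ra=\chi(y,z)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\pr_y$ be the orthogonal projection of $V$ onto $\Ve_y$, extended to future timelike $y$ as a homogeneous function of degree zero. By Lemma \ref{thAnalytic} it is analytic in $y$. We must show that $\pr_yz=0$.

Put $z_s=z+sx$. If $T_z+s$ is invertible, then
\[
N(x,z_s)=\{e+R(s)e:e\in E_x\},\qquad R(s)e=-(T_z+s)^{-1}B_\xi^*e,
\]
where $B_\xi^*$ acts on the horizontal component of $e$. For large real $s$ the vector $z_s$ is future timelike. Then every point $y\in M\cap N(x,z_s)$ lies on a horizontal geodesic through the point of $M$ defined by $z_s$, and so $\pr_yz_s=0$.

Now fix $s_1\in\R$ with $T_z+s_1$ invertible. Choose a bounded connected open set $\Omega\subset\mathbb C$ which contains $s_1$ and an interval of large real numbers, and whose closure avoids the spectrum of $-T_z$. For all small $e$ the function $s\mapsto\pr_{x+e+R(s)e}z_s$ is holomorphic on $\Omega$. It vanishes on an interval, and hence at $s_1$. Thus $\pr_yz_{s_1}=0$ for all $y\in M\cap N(x,z_{s_1})$ near $x$. By analyticity this holds for all $y\in M\cap N(x,z_{s_1})$.

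Let $s_1\to0$, and write $N=N(x,z)$ and $K=K(x,z)$. The spaces $N(x,z_{s_1})$ have dimension $q+1$. They are orthogonal to $K$ for $s_1\neq0$, because $D_{z_{s_1}}u=s_1u$ for $u\in K$. Any limit of them lies in $N\ominus K$, which also has dimension $q+1$. Hence $\pr_yz=0$ for all $y\in M\cap(N\ominus K)$.

The fiber $Y=\phi_z^{-1}(z)$ is a submanifold with tangent spaces $K(\tilde x,z)$, and $N(\tilde x,z)=(T_zZ)^\perp=N$ for all $\tilde x\in Y$. So $Y\subset M\cap N$. Applying the previous paragraph at each $\tilde x\in Y$, we see that $\pr_yz=0$ along all geodesics of $M\cap N$ normal to $Y$. These cover a neighborhood of $x$ in $M\cap N$. By analyticity, $\pr_yz=0$ on all of $M\cap N$.

Applying \eqref{eqTangent} to curves in $M\cap N$, with $z$ constant, gives $N\subset N(y,z)$. In particular $x\in N(y,z)$, and exchanging $x$ and $y$ gives equality.

(b) Let $\Gamma$ be the set of pairs $(\tilde y,\tilde z)$ with $\tilde z\in Z$ and $\tilde y$ a future timelike vector orthogonal to $T_{\tilde z}Z$. It is an open part of a conormal bundle, and so it is Lagrangian for the symplectic form $\la y_1,z_2\ra-\la y_2,z_1\ra$ on $V\times V$. By (a), the pairs in $\Gamma$ with $\tilde y\in M$ lie in $E$. At such a pair, \eqref{eqTangent} and $\la\tilde y,D_{\tilde z}u\ra=0$ show that $(u,D_{\tilde z}u)$ is symplectically orthogonal to $\Gamma$ for every $u\in\Ve_{\tilde y}$. This vector is therefore tangent to $\Gamma$. Hence the Bott leaves are tangent to $\Gamma$. The projection to $Z$ is a submersion by (a).

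(c) By (b) we can lift $z(s)$ locally to the Bott leaf of $(y,z)$, orthogonally to the fibers of the projection, and the lift satisfies $y(s)\in N(x(s),z(s))$. By Lemma \ref{thUniform} its speed is at most a constant multiple of $|z'(s)|$. Since leaves are complete, the lift exists on $[0,1]$.

(d) Along a Bott curve $(y(s),z(s))$ with initial velocity $(u,D_zu)$, the vector $y(s)$ is normal to $Z$. The Weingarten formula gives $\la\II(D_zu,D_zu'),y\ra=-\la u,D_zu'\ra=-\la T_zu,u'\ra$. Taking the trace over $T_zZ$ gives the last assertion.
\end{proof}

\section{Homogeneous and inhomogeneous foliations}\label{secExamples}

\begin{lemma}\label{thHomogeneous}
Let $\F$ be a homogeneous foliation on a Riemannian manifold. Then Bott-parallel transport along a curve in a leaf is induced by isometries preserving $\F$. In particular, it preserves principal curvatures and the sectional curvatures of horizontal planes, and the mean curvature is basic.
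\end{lemma}

\begin{proof}
Write the curve as $g(s)\cdot x$, where $g(s)$ is a path in the group starting at the identity. For $\xi\in\Ho_x$ the field $g(s)_*\xi$ is horizontal. It is Bott-parallel because each curve $s\mapsto g(s)\cdot y$ stays in a leaf.
\end{proof}

The actions defining $\F_\varphi$ and $\F_X$ are isometric, free and proper. Their orbits therefore form homogeneous foliations, and Lemma \ref{thHomogeneous} proves part (i) of the Main Theorem.

The following well-known example shows that the hypothesis in part (ii) is needed.

\begin{example}\label{exFlexible}
Let $L$ be a small compactly supported perturbation of a totally geodesic hyperplane in $\R H^n$. Its principal curvatures lie in $(-1,1)$, and its normal exponential map is a diffeomorphism. The parallel hypersurfaces of $L$ form a Riemannian foliation, which is inhomogeneous unless $L$ is the hyperplane itself.
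\end{example}

On other symmetric spaces we obtain inhomogeneous examples by pulling back a homogeneous foliation from a quotient which has additional isometries. In higher rank this is close to the extension method of Dom\'inguez-V\'azquez and Sanmart\'in-L\'opez \cite{DS24}.

\begin{proposition}\label{thOther}
Let $M$ be a symmetric space of noncompact type and rank at least three, or let $M$ be $\mathbb CH^n$ or $\mathbb HH^n$ with $n\geq3$. Then $M$ carries an inhomogeneous Riemannian foliation with basic mean curvature.
\end{proposition}

\begin{proof}
Let $\pi:M\to\bar M$ be a Riemannian submersion with connected fibers, whose mean curvature vectors project to a vector field $J$. Consider a free proper isometric flow on $\bar M$ which preserves $J$. The preimages of its orbits form a Riemannian foliation on $M$. We have $\Delta(f\circ\pi)=(\Delta f-df(J))\circ\pi$, and this operator commutes with the flow. So the mean curvature is basic by Lemma \ref{thAnalytic}.

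We identify $M$ with a solvable Iwasawa group $AN$, with Lie algebra $\g a\oplus\g n$ and positive restricted roots $\Sigma^+$.

Suppose that the rank is at least three, and let $\pi:M\to\g a$ be the quotient by $N$. The principal curvatures of the $N$-orbits with respect to $H\in\g a$ are the numbers $\lambda(H)$, $\lambda\in\Sigma^+$ (see \cite[Section 6]{BDT10}). Thus $J$ is a nonzero constant vector. Let $R_s$ be the rotation by the angle $s$ in a plane of $\g a$ orthogonal to $J$, and take the flow $H\mapsto R_sH+sJ$. Let $H\neq0$ lie in this plane. Along the leaf over the axis $\R J$, the normal field $R_sH$ is Bott-parallel, and its principal curvatures are $0$ and the numbers $\lambda(R_sH)$. They are not all constant, so the foliation is inhomogeneous by Lemma \ref{thHomogeneous}.

In the remaining cases $\g n=\g g_\alpha\oplus\g g_{2\alpha}$. Let $\pi$ be the quotient by the center of $N$. Then $\bar M=\g g_\alpha\times\R^+$ is a real hyperbolic space in the upper half-space model, and $J$ is a constant multiple of $h\,\partial_h$. Take the flow $(w,h)\mapsto(e^se^{sX}w,e^sh)$ with $X\in\g{so}(\g g_\alpha)$. Along the leaf over the axis $\{w=0\}$, the normal space is $\g g_\alpha$ in a left-invariant frame, and Bott-parallel transport along $A$ is given by $e^{sX}$. Since $n\geq3$, the sectional curvature of $M$ is not constant on the planes in $\g g_\alpha$. As $SO(\g g_\alpha)$ is transitive on these planes, we can choose $X$ so that $e^{sX}$ does not preserve it. Again Lemma \ref{thHomogeneous} applies.
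\end{proof}

\section{Classification}\label{secClassification}

In this section we prove part (ii) of the Main Theorem. Throughout, $\F$ is a Riemannian foliation with basic mean curvature on $M=\R H^n$. We call $\F$ \emph{horospherical} if $\la\cdot,z\ra$ is basic for some nonzero null vector $z$, that is, if the leaves lie in horospheres with a common center. Most of the work goes into the following result.

\begin{theorem}\label{thDichotomy}
The foliation $\F$ is horospherical or has a totally geodesic leaf.
\end{theorem}

We first show that, if $\F$ is not horospherical, horizontal geodesics end outside the limit set $\Lambda$. This allows us to construct basic convex functions and to prove that the convex hull of $\Lambda$ is saturated. We then show that this convex hull is a leaf.

\begin{lemma}\label{thNull}
If $D_z$ is not injective for some $(x,z)\in E$ with $z$ nonzero and null, then $\F$ is horospherical.
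\end{lemma}

\begin{proof}
We may assume that $z$ is future directed. Let $Z$ be the plaque of $(x,z)$, and put $m=\dim Z<k$ and $N=N(x,z)$. If $m=0$, then $N=V$. By Proposition \ref{thDuality} (a), $z$ is then orthogonal to all vertical spaces, and $\F$ is horospherical.

Assume $m>0$. Since $Z$ lies in the light cone, $\la H_Z(z),z\ra=-m$. The horosphere $\{y\in M\cap N:\la y,z\ra=-1\}$ of $M\cap N$ can be parametrized as
\[
y=y_0+v+\tfrac12|v|^2z,\qquad v\in N\cap\{y_0,z\}^\perp,
\]
where $y_0$ is one of its points. On it we have
\[
\chi(y,z)=\la H_Z(z),y\ra=\la H_Z(z),y_0\ra+\la H_Z(z),v\ra-\tfrac m2|v|^2,
\]
so $\chi(\cdot,z)$ attains its maximum at exactly one point $y_1$. By Proposition \ref{thDuality} (b), the points $y$ near $y_1$ for which $(y,z)$ lies in the local Bott leaf of $(y_1,z)$ form a submanifold of $M\cap N$ of dimension $k-m>0$. The basic functions $\la y,z\ra$ and $\chi(y,z)$ are constant on it. This contradicts the uniqueness of $y_1$.
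\end{proof}

Until the end of the proof of Theorem \ref{thDichotomy} we assume that $\F$ is not horospherical. Then $D_z$ is injective for all nonzero null $z$. So Lemma \ref{thUniform} applies to the null vectors $x+\xi$, $|\xi|=1$, over any closed saturated transversally bounded set.

\begin{lemma}\label{thEscape}
Let $\xi\in\Ho_x$ be a unit vector. Then $d(\gamma_\xi(r),L_x)\to\infty$ as $r\to\infty$, and the ideal point represented by $x+\xi$ does not lie in $\Lambda$.
\end{lemma}

\begin{proof}
Put $z=x+\xi$ and $z^-=x-\xi$, and let $0\neq u\in\Ve_x$. The vector
\[
u_r=\tfrac12(e^rD_zu+e^{-r}D_{z^-}u)
\]
is vertical at $\gamma_\xi(r)$, and its length tends to infinity. By (F1), the operator $D$ at $\gamma_\xi(r)$ associated with the null vector $\gamma_\xi(r)-\gamma_\xi'(r)=e^{-r}z^-$ maps $u_r$ to $e^{-r}D_{z^-}u$. Its smallest singular value therefore tends to zero. The first assertion follows from Lemma \ref{thUniform}.

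Suppose that points $y_i\in L_x$ converge to the ideal point of $z$. Then $y_i=\lambda_i(z+o(1))$ with $\lambda_i\to\infty$. Let $Z$ be a small compact piece of the plaque of $(x,z)$. The map $D_z$ is injective and its image does not contain $z$. So we can assume that $Z$ meets $\R z$ only at $z$, which means that $-\la z,\cdot\ra>0$ on $Z\setminus\{z\}$. Let $z_i=\phi_z(x_i)$ minimize $-\la y_i,\cdot\ra$ on $Z$, and put $g_i=-\la y_i,z_i\ra>0$. Then $z_i\to z$ and $x_i\to x$. For large $i$ the minimum is interior, so $y_i\in N(x_i,z_i)$. Proposition \ref{thDuality} gives $z_i\in E_{y_i}$ and
\[
\chi(y_i,z_i/g_i)=g_i\la H_Z(z_i),y_i\ra=g_i\lambda_i(-k+o(1)).
\]
The left-hand side is bounded by Lemma \ref{thUniform}. Hence $g_i\lambda_i$ is bounded.

The geodesic $\gamma_i(r)=e^{-r}x_i+(\sinh r)z_i$ passes through the same leaves as $\gamma_\xi(r)$. For $r_i=\log\lambda_i$ we obtain
\[
\cosh d(y_i,\gamma_i(r_i))\leq1+o(1)+\tfrac12g_i\lambda_i.
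\]
Thus $d(\gamma_\xi(r_i),L_x)$ is bounded, contrary to the first assertion.
\end{proof}

We call $a\in V$ \emph{admissible} if $\la\zeta,a\ra<0$ for all future null vectors $\zeta$ representing points of $\Lambda$. Then $\la y,a\ra\to-\infty$ as $y$ tends to infinity in a transversally bounded set. We define
\[
f_a(x)=\sup_{y\in L_x}\la y,a\ra.
\]
The supremum is attained on $\overline{L_x}$, in a compact set which is locally independent of $x$. By (F2), $f_a$ is a continuous basic function.

\begin{lemma}\label{thConvex}
Let $f$ be the maximum of finitely many functions $f_a$ with $a$ admissible. For every unit speed geodesic $c$ and $0\leq r\leq l$ we have
\begin{equation}\label{eqConvex}
f(c(r))\leq\frac{f(c(0))\sinh(l-r)+f(c(l))\sinh r}{\sinh l}.
\end{equation}
In particular, $\{f\leq b\}$ is convex for all $b\geq0$.
\end{lemma}

\begin{proof}
It suffices to consider $f=f_a$. Fix $w\in M$ and $\varepsilon>0$. Choose $y\in\overline{L_w}$ with $\la y,a\ra=f(w)$. Then $y$ maximizes $\la\cdot,a\ra$ on $L_y$. Hence $a\in E_y$, and the Hessian $-T_a$ of this function at $y$ is negative semidefinite. Put $z=a+\varepsilon y$. Then $T_z$ is positive definite, $\la y,z\ra=f(w)-\varepsilon$, and $\la\cdot,z\ra\leq\la\cdot,a\ra-\varepsilon$ on $M$.

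Let $\mathcal B$ be the Bott leaf of $(y,z)$. On its closure $\overline{\mathcal B}$, which is a union of Bott leaves, the spectrum of $T$ is constant. So $T$ is positive definite and $D$ is injective there. We claim that
\begin{equation}\label{eqBound}
\la\tilde w,\tilde z\ra\leq f(\tilde w)-\varepsilon\qquad\text{for all }(\tilde x,\tilde z)\in\overline{\mathcal B}\text{ and }\tilde w\in M\cap N(\tilde x,\tilde z).
\end{equation}
If $(\tilde x,\tilde z)\in\mathcal B$, Proposition \ref{thDuality} (c) gives a Bott curve from $(\tilde w,\tilde z)$ to a pair $(w',z)$. Then $w'\in L_{\tilde w}$ and $\la\tilde w,\tilde z\ra=\la w',z\ra\leq f(\tilde w)-\varepsilon$. The general case follows because $f$ is continuous and $N$ is continuous on $\overline{\mathcal B}$.

Since $w\in\overline{L_y}$, the set $\overline{\mathcal B}$ contains a pair $(w,z_1)$, and $\la w,z_1\ra=f(w)-\varepsilon$. Let $Z$ be its plaque. By Proposition \ref{thDuality} (d), the function $\la w,\cdot\ra$ has a nondegenerate local maximum on $Z$ at $z_1$. Hence for $\tilde w$ near $w$ the function $\la\tilde w,\cdot\ra$ has a critical point $\tilde z\in Z$ with $\la\tilde w,\tilde z\ra\geq\la\tilde w,z_1\ra$. By \eqref{eqBound},
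\[
f(\tilde w)\geq\la\tilde w,z_1\ra+\varepsilon\qquad\text{for }\tilde w\text{ near }w,
\]
with equality at $w$. Along any unit speed geodesic through $w$, the second derivative of the right-hand side at $w$ is $f(w)-\varepsilon$.

The right-hand side $F$ of \eqref{eqConvex} solves $F''=F$ and agrees with $f\circ c$ at $0$ and $l$. If $f\circ c-F$ had a positive maximum at an interior point $r$, the lower support function at $w=c(r)$ would give $f(w)-\varepsilon-F(r)\leq0$ for all $\varepsilon>0$. This is impossible.
\end{proof}

Let $C$ be the convex hull of $\Lambda$ in $M$. It is the intersection of $M$ with the convex cone generated by the null vectors representing $\Lambda$.

\begin{lemma}\label{thHull}
The set $C$ is nonempty, saturated and transversally bounded.
\end{lemma}

\begin{proof}
Fix $p\in M$. If $\Lambda=\emptyset$, then $-p$ is admissible and $f_{-p}\geq\cosh d(\cdot,p)$. By \eqref{eqConvex}, $f_{-p}$ attains its minimum at exactly one point. This is impossible for a basic function, because $k>0$. So $\Lambda\neq\emptyset$.

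Let $\xi\in\Ho_p$ be a unit vector. By Lemma \ref{thEscape}, the vector $a=(1-\delta)p+\xi$ is admissible for small $\delta>0$, and $\la p+\xi,a\ra=\delta$. So $f_a(\gamma_\eta(r))\to\infty$ as $r\to\infty$, uniformly for unit vectors $\eta\in\Ho_p$ near $\xi$. By compactness, a maximum $f_0$ of finitely many such functions tends to infinity uniformly along all horizontal rays from $p$. The closure of any leaf $L$ meets one of these rays at time $d(p,L)$. Hence the sublevel sets of $f_0$ are transversally bounded.

For large $b$ the set $C_0=\{f_0\leq b\}$ is closed and convex and contains $L_p$. It therefore contains $C$, as well as a ray $c$ from $p$ to a point of $\Lambda$. Let $C_1\subset M$ be a compact set which meets every leaf in $C_0$.

Let $f$ be any function as in Lemma \ref{thConvex}. It is bounded on $C_0$, so letting $l\to\infty$ in \eqref{eqConvex} gives $f(c(r))\leq f(p)e^{-r}$. As $f$ is basic and continuous, $f\leq0$ at some point of $C_1$. By the finite intersection property, the closed convex saturated set
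\[
C'=\bigcap_{a\text{ admissible}}\{f_a\leq0\}
\]
is nonempty. It contains a leaf, and hence it contains $C$. On the other hand, $\la\cdot,a\ra\leq0$ on $C'$ for all admissible $a$, so $C'\subset C$ by the bipolar theorem. Thus $C=C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thDichotomy}]
Let $V_0$ be the linear span of $C$, and put $M_0=M\cap V_0$. The saturated set $C$ has interior points in $M_0$, so $M_0$ is saturated by Lemma \ref{thAnalytic}. It suffices to prove that $C=M_0$. Then $M_0$ is transversally bounded, and by Lemma \ref{thEscape} it has no nonzero horizontal tangent vector. So it is a leaf.

Suppose $C\neq M_0$. We call $(x,\nu)$ a \emph{supporting pair} if $x\in C$, $\nu\in T_xM_0$ is a unit vector, and $\la\cdot,\nu\ra\leq0$ on $C$. Such pairs exist, and they lie in $E$ because $C$ is saturated. The last condition is equivalent to $d(\gamma_\nu(r),C)=r$ for $r\geq0$. By (F1) and (F2), the supporting pairs therefore form a closed union of Bott leaves.

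Let $\mathcal S$ be the set of supporting pairs at which the rank of $D_\nu$ is smallest. It is again a closed union of Bott leaves. By Lemmas \ref{thUniform} and \ref{thHull}, the nonzero singular values of $D_\nu$ on $\mathcal S$ are at least some $\delta>0$.

For a supporting pair $(x,\nu)$, consider the face $\Phi(\nu)=C\cap\nu^\perp$ and its linear span $W(\nu)$. The face is the convex hull of the points of $\Lambda$ in $\nu^\perp$. So $W(\nu)$ is spanned by the null vectors representing these points. Choose $(x,\nu)\in\mathcal S$ with $\dim W(\nu)$ maximal. Let $Z$ be its plaque, and write $\Phi=\Phi(\nu)$ and $W=W(\nu)$.

Let $y\in\Phi$. The function $\la y,\cdot\ra$ is nonpositive on $Z$ and vanishes at $\nu$, so $y\in N(x,\nu)$. By Proposition \ref{thDuality}, $(y,\nu)\in\mathcal S$, and near $(y,\nu)$ its Bott leaf projects submersively to $Z$. Every pair $(\tilde y,\tilde\nu)$ in this Bott leaf is supporting, and so $\tilde y\in\Phi(\tilde\nu)$.

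Apply this to points $y_1,\dots,y_d\in\Phi$ forming a basis of $W$. We obtain smooth maps $\tilde\nu\mapsto y_i(\tilde\nu)\in\Phi(\tilde\nu)$ near $\nu$ in $Z$. By the maximality of $d$, their values form a basis of $W(\tilde\nu)$. Thus $W(\tilde\nu)$ depends smoothly on $\tilde\nu$. Its derivative in a direction $v\in T_\nu Z$ is a linear map $\Theta_v:W\to W^\perp$, and $W^\perp$ is spacelike. Differentiating along Bott curves through $(y,\nu)$ gives
\begin{equation}\label{eqTheta}
u^\perp=\Theta_{D_\nu u}\,y\qquad\text{for all }y\in\Phi\text{ and }u\in\Ve_y,
\end{equation}
where $u^\perp$ is the component of $u$ in $W^\perp$.

Fix $v\in T_\nu Z$. For every $y\in\Phi$ there is $u\in\Ve_y$ with $D_\nu u=v$ and $|u|\leq|v|/\delta$. By \eqref{eqTheta}, the linear map $\Theta_v$ is bounded on $\Phi$. If $\zeta\in\nu^\perp$ represents a point of $\Lambda$, then $\Phi$ contains the points
\[
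\frac{x+s\zeta}{\sqrt{1-2s\la x,\zeta\ra}},\qquad s\geq0.
\]
Letting $s\to\infty$ gives $\Theta_v\zeta=0$. These vectors $\zeta$ span $W$, so $\Theta_v=0$.

Now \eqref{eqTheta} says that $\Ve_y\subset W$ for all $y\in\Phi$. Since $\Phi$ has interior points in $M\cap W$, Lemma \ref{thAnalytic} shows that $M\cap W$ is saturated. Its ideal boundary therefore contains $\Lambda$, and so $V_0\subset W\subset\nu^\perp$. This is impossible, as $\nu$ is a unit vector in $V_0$.
\end{proof}

It remains to determine the foliations in each of the two cases.

\begin{proposition}\label{thTwist}
If $\F$ has a totally geodesic leaf, then it is isometrically congruent to $\F_X$ for some $X\in\g{so}_q$.
\end{proposition}

\begin{proof}
Write this leaf as $L=M\cap V_0$, and put $V_1=V_0^\perp$. The horizontal space is $V_1$ at every point of $L$. Fix $o\in L$. As $L\cong\R H^k$ is simply connected, Bott-parallel transport from $o$ defines a smooth map $g:L\to SO(V_1)$ with $g(o)=1$. By (F1), the leaves of $\F$ are the sets
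\begin{equation}\label{eqLeaves}
\bigl\{\sqrt{1+|\xi|^2}\,x+g(x)\xi:x\in L\bigr\},\qquad\xi\in V_1.
\end{equation}
Let $\omega=g^{-1}dg$. By Lemma \ref{thBasic}, for an orthonormal basis $(e_i)$ of $T_xL$ the number
\begin{equation}\label{eqSigma}
\sum_i\la\omega_x(e_i)\xi,\eta\ra^2,\qquad\xi,\eta\in V_1,
\end{equation}
does not depend on $x$. In particular, the subspace $\mathcal D_\xi=\omega_x(T_xL)\xi$ and the singular values of $u\mapsto\omega_x(u)\xi$ do not depend on $x$.

Let $\g g_1\subset\g{so}(V_1)$ be the Lie algebra generated by the values of $\omega$, and let $G_1$ be the corresponding connected subgroup. Then $g(L)\subset G_1$. We first show that $\g g_1$ is abelian.

The $1$-form $\omega(\cdot)\xi$ takes values in the fixed subspace $\mathcal D_\xi$. The Maurer--Cartan equation therefore gives $[\omega_x(u),\omega_x(u')]\xi\in\mathcal D_\xi$. So $\mathcal D$ is an involutive distribution on the open set $U\subset V_1$ where its dimension is maximal. Hence $\g g_1\xi=\mathcal D_\xi$ for $\xi\in U$. For such $\xi$, the map $x\mapsto g(x)\xi$ is a submersion from $L$ to the orbit $O=G_1\xi$ with constant singular values. Since $L$ is complete, paths in $O$ can be lifted orthogonally to the fibers, and the map is a fiber bundle. It lifts to a fiber bundle $L\to\tilde O$ over the universal cover of $O$.

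We now use Serre's spectral sequence \cite{Se51}. Let $i$ and $j$ be the largest degrees in which $\tilde O$ and the fiber have nonzero rational homology. Both are finite, as these spaces are manifolds. The term $E^2_{i,j}\neq0$ survives, so $H_{i+j}(L;\mathbb Q)\neq0$. Since $L$ is contractible, $i=0$.

The universal cover of $G_1$ is $G_s\times\R^l$ with $G_s$ compact and semisimple. The $G_s$-orbits fiber $\tilde O$ over a vector space. So each of them is a closed simply connected manifold homotopy equivalent to $\tilde O$, and $i=0$ forces it to be a point. Thus $G_s$ fixes the open set $U$ pointwise. It follows that $\g g_1$ is abelian.

Consequently there are complex coordinates $v_1,v_2,\dots$ on mutually orthogonal planes of $V_1$ such that $g(x)$ multiplies $v_j$ by $e^{i\beta_j(x)}$ and fixes the orthogonal complement of these planes. Here the $\beta_j$ are real functions with $\beta_j(o)=0$. By \eqref{eqSigma} and polarization, all the functions $\la\nabla\beta_j,\nabla\beta_{j'}\ra$ are constant.

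Write the points of $M$ as $\sqrt{1+|v|^2}\,x+v$ with $x\in L$ and $v\in V_1$. The metric is a warped product of $L$ over the normal hyperbolic space, with warping function $\sqrt{1+|v|^2}$. By \eqref{eqLeaves}, the functions $|v|$ and $F_j=e^{-i\beta_j(x)}v_j$ are basic. By rotational symmetry,
\[
\Delta F_j=\Bigl(\psi(|v|)-\frac{|\nabla\beta_j|^2+i\Delta_L\beta_j}{1+|v|^2}\Bigr)F_j
\]
for some function $\psi$. As $\Delta F_j$ is basic by Lemma \ref{thAnalytic}, $\Delta_L\beta_j$ is constant.

We claim that all $\beta_j$ are multiples of one Busemann function $b$ on $L$ with $b(o)=0$. This is clear for $k=1$. Let $k\geq2$, and suppose that $\beta_j$ is not constant. Its level sets form a Riemannian foliation on $L$ whose leaves all have the same constant mean curvature. No leaf is totally geodesic, because the mean curvature of the parallel hypersurfaces of a hyperplane varies with the distance. By Theorem \ref{thDichotomy} applied to $L$, the leaves are horospheres. Hence $\beta_j$ is a multiple of a Busemann function. For two Busemann functions with different centers, the inner product of the gradients equals $-1$ only on the geodesic joining the centers, and so is not constant. This proves the claim.

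Thus $g(x)=e^{b(x)X}$ for some $X\in\g{so}(V_1)$. Choose upper half-space coordinates $(v,w,h)$ on $M$ with $L=\{w=0\}$, $o=(0,0,1)$ and $b=\log h$ on $L$, changing the signs of $b$ and $X$ if necessary. The element $(s,a)$ of the group defining $\F_X$ acts on $V_1$ by $e^{sX}$ and moves $o$ to a point of $L$ with $b=s$. This group is transitive on $L$, so its orbits are the sets \eqref{eqLeaves}.
\end{proof}

For the horospherical case we use the Euclidean classification.

\begin{theorem}[\cite{GW97,GW01,FGLT15,SW20}]\label{thEuclidean}
Every Riemannian foliation on $\R^m$ with $k$-dimensional leaves is isometrically congruent to the orbit foliation of the action $a\cdot(v,w)=(v+a,\varphi(a)w)$ of $\R^k$ on $\R^k\times\R^{m-k}$, for some homomorphism $\varphi:\R^k\to SO_{m-k}$.
\end{theorem}

We can now finish the proof of the Main Theorem. By Theorem \ref{thDichotomy} and Proposition \ref{thTwist}, we may assume that $\F$ is horospherical. Choose upper half-space coordinates in which the height $h$ is basic. The gradient of $\log h$ is Bott-parallel, so by (F1) its flow maps leaves to leaves. Hence $\F$ induces the same foliation of $\R^{n-1}$ at every height, and this foliation is Riemannian for the Euclidean metric. By Theorem \ref{thEuclidean}, $\F$ is isometrically congruent to some $\F_\varphi$. \qed

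\section{Geometry of the leaves and homogeneity}\label{secGeometry}

In this section $\F$ is an arbitrary Riemannian foliation on $M=\R H^n$. We call a horizontal vector $\xi\in\Ho_x$ \emph{nondegenerate} if no eigenvector of $S_\xi$ is orthogonal to $A_\xi\Ho_x$. Equivalently, the smallest $S_\xi$-invariant subspace containing $A_\xi\Ho_x$ is $\Ve_x$. The next proof extends an argument of Gromoll and Grove \cite{GG88} for the case in which $A_\xi$ is surjective.

\begin{theorem}\label{thNondegenerate}
If $\F$ has one nondegenerate horizontal vector, then it is homogeneous, and is isometrically congruent to some $\F_\varphi$ or some $\F_X$.
\end{theorem}

\begin{proof}
Consider the monic polynomials $P(t)=P(x,tx+\xi)$ and $Q(t)=Q(x,tx+\xi)$. All roots of $Q$ are real. A real number $t$ is a root of $P$ if and only if $B_\xi$ annihilates an eigenvector of $S_\xi$ with eigenvalue $t$. So $\xi$ is nondegenerate if and only if $P$ and $Q$ are coprime. This means that the numerator of $Q^2/P$ in lowest terms has degree $2k$, and is then equal to $Q^2$. By Lemma \ref{thBasic}, the set $\mathcal O$ of nondegenerate vectors is therefore invariant under Bott-parallel transport, and $\tr S_\xi$ is constant along Bott-parallel fields in $\mathcal O$.

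Coprimality is the nonvanishing of a resultant. Hence $\mathcal O$ is open, and it is dense in every space $\Ho_x$ which it meets. A vector $\xi\neq0$ in $\Ho_x$ is nondegenerate if and only if $D_z$ is injective for all nonzero $z$ in the plane spanned by $x$ and $\xi$. By (F1), this condition is invariant under the geodesic flow.

Suppose that $\mathcal O$ meets $\Ho_p$. By (F2), the leaves through the points $\gamma_\xi(1)$, $\xi\in\mathcal O\cap\Ho_p$, form a dense subset of $M$. So $\mathcal O$ is dense in $\Ho$. By continuity, $\tr S_\xi$ is constant along all Bott-parallel fields. Thus the mean curvature is basic, and the Main Theorem applies.
\end{proof}

A Riemannian foliation is called substantial at $x$ if $A_\xi:\Ho_x\to\Ve_x$ is surjective for some $\xi$. Such a vector $\xi$ is nondegenerate. This gives the following result, which for leaves of dimension at most three goes back to \cite{GG85,GG88}.

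\begin{corollary}
A Riemannian foliation on $\R H^n$ which is substantial at one point is homogeneous, whatever the dimension of its leaves.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AR15} M.~M.~Alexandrino, M.~Radeschi, Isometries between leaf spaces, \emph{Geom. Dedicata} \textbf{174} (2015), 193--201.

\bibitem{BDT10} J.~Berndt, J.~C.~D\'iaz-Ramos, H.~Tamaru, Hyperpolar homogeneous foliations on symmetric spaces of noncompact type, \emph{J. Differential Geom.} \textbf{86} (2010), 191--235.

\bibitem{BT03} J.~Berndt, H.~Tamaru, Homogeneous codimension one foliations on noncompact symmetric spaces, \emph{J. Differential Geom.} \textbf{63} (2003), 1--40.

\bibitem{Ca38} \'E.~Cartan, Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante, \emph{Ann. Mat. Pura Appl.} \textbf{17} (1938), 177--191.

\bibitem{DL23} J.~C.~D\'iaz-Ramos, J.~M.~Lorenzo-Naveiro, Codimension two polar homogeneous foliations on symmetric spaces of noncompact type, arXiv:2302.08339.

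\bibitem{DL26} J.~C.~D\'iaz-Ramos, J.~M.~Lorenzo-Naveiro, Polar homogeneous foliations on symmetric spaces of rank one, arXiv:2606.27912.

\bibitem{DO01} A.~J.~Di Scala, C.~Olmos, The geometry of homogeneous submanifolds of hyperbolic space, \emph{Math. Z.} \textbf{237} (2001), 199--209.

\bibitem{DS24} M.~Dom\'inguez-V\'azquez, V.~Sanmart\'in-L\'opez, Isoparametric hypersurfaces in symmetric spaces of non-compact type and higher rank, \emph{Compos. Math.} \textbf{160} (2024); arXiv:2109.03850.

\bibitem{FGLT15} L.~Florit, O.~Goertsches, A.~Lytchak, D.~T\"oben, Riemannian foliations on contractible manifolds, \emph{M\"unster J. Math.} \textbf{8} (2015), 1--16.

\bibitem{GG85} D.~Gromoll, K.~Grove, One-dimensional metric foliations in constant curvature spaces, in: \emph{Differential geometry and complex analysis}, Springer, Berlin, 1985, 165--168.

\bibitem{GG88} D.~Gromoll, K.~Grove, The low-dimensional metric foliations of Euclidean spheres, \emph{J. Differential Geom.} \textbf{28} (1988), 143--156.

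\bibitem{GW97} D.~Gromoll, G.~Walschap, Metric fibrations in Euclidean space, \emph{Asian J. Math.} \textbf{1} (1997), 716--728.

\bibitem{GW01} D.~Gromoll, G.~Walschap, The metric fibrations of Euclidean space, \emph{J. Differential Geom.} \textbf{57} (2001), 233--238.

\bibitem{GW09} D.~Gromoll, G.~Walschap, \emph{Metric foliations and curvature}, Progress in Mathematics 268, Birkh\"auser, Basel, 2009.

\bibitem{LW16} A.~Lytchak, B.~Wilking, Riemannian foliations of spheres, \emph{Geom. Topol.} \textbf{20} (2016), 1257--1274.

\bibitem{Mo88} P.~Molino, \emph{Riemannian foliations}, Progress in Mathematics 73, Birkh\"auser, Boston, 1988.

\bibitem{Se51} J.-P.~Serre, Homologie singuli\`ere des espaces fibr\'es. Applications, \emph{Ann. of Math. (2)} \textbf{54} (1951), 425--505.

\bibitem{SW20} L.~D.~Speran\c{c}a, S.~Weil, The metric foliations on Euclidean spaces, \emph{Math. Z.} \textbf{295} (2020), 1295--1299.

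\bibitem{Wi01} B.~Wilking, Index parity of closed geodesics and rigidity of Hopf fibrations, \emph{Invent. Math.} \textbf{144} (2001), 281--295.

\bibitem{Wu92} B.~Wu, Isoparametric submanifolds of hyperbolic spaces, \emph{Trans. Amer. Math. Soc.} \textbf{331} (1992), 609--626.

\end{thebibliography}

\end{document}
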